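\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\GV}{GV}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}

\title{Conformal welding and the growth of the Godbillon--Vey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

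\begin{document}

\begin{abstract}
We prove that the Godbillon--Vey class of the group of $C^r$-diffeomorphisms of the circle is weakly bounded for every $r>2$. Hence the Bott--Virasoro extension is quasi-isometrically trivial over every finitely generated subgroup, although its class is unbounded. This fails for $3/2<r<2$, where we show that the optimal growth exponent of the class is $1/(r-1)$. The upper bounds come from a variation formula for conformal welding and from the Kraus--Nehari inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Df^r$ be the group of orientation-preserving $C^r$-diffeomorphisms of the circle, regarded as a discrete group. For $r>3/2$ it carries the \emph{Godbillon--Vey class}, which is represented by the Bott--Thurston cocycle
\begin{equation}\label{eq:gv}
\gv(f,g) := \int_{S^1} (\log Df)\circ g \;\, d\log Dg
\end{equation}
(see \cite{Bo77,Gh89}, and \cite{HK90,Ts92} for $r<2$). The Euler class of $\Df^r$ is bounded, by the Milnor--Wood inequality. The Godbillon--Vey class is a classical example of a class that is not (see \cite{MN23} and Remark \ref{rmk:unbounded}). The purpose of this paper is to determine how far it is from being bounded.

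A class of degree two on a group $G$ is \emph{weakly bounded} if it has a representative $c$ such that $c(\cdot,g)$ is a bounded function for each $g\in G$. Gersten \cite{Ge92} proved that a central extension of a finitely generated group with bounded class is quasi-isometrically trivial. Neumann and Reeves \cite{NR96} observed that the exact condition is weak boundedness, and asked whether the two notions agree. Frigerio and Sisto \cite{FS23} showed that they do not, and Ascari and Milizia \cite{AM24} constructed a finitely presented example, disproving a conjecture of Gromov on bounded primitives. To our knowledge, it has remained unknown on which side of this divide the Godbillon--Vey class lies.

To give the problem a quantitative form, consider the \emph{Bott--Virasoro extension} $\R\times\Df^r$, with product $(x,f)(y,g)=(x+y+\gv(f,g),fg)$. We define $\Area(f_1,\dots,f_n)$ by
\[
(0,f_1)\cdots(0,f_n)=\bigl(\Area(f_1,\dots,f_n),\,f_1\cdots f_n\bigr).
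\]
If $\Gamma\subset\Df^r$ is generated by a finite symmetric set $S$, we put
\[
\GV_\Gamma(n):=\max\bigl\{|\Area(f_1,\dots,f_k)| \;:\; k\le n,\ f_j\in S,\ f_1\cdots f_k=\id\bigr\}.
\]
This function measures the distortion of the center of the extension, and it is $O(n)$ when the class is weakly bounded. For $r\ge2$, formula \eqref{eq:gv} gives $\GV_\Gamma(n)=O(n^2)$. In Hölder regularity above $3/2$, polynomial growth for characteristic classes of this kind was proved by Reznikov \cite{Re00}. Our main result is the following.

\begin{theoremx}\label{thm:A}
Let $2<r\le\infty$. There exist a cocycle $c$ on $\Df^r$, cohomologous to $\gv$, and a function $M\colon\Df^r\to\R$ such that
\[
|c(f,g)|\le\min\{M(f),M(g)\}\qquad\text{for all } f,g\in\Df^r .
\]
In particular the Godbillon--Vey class is weakly bounded. For every finitely generated $\Gamma\subset\Df^r$ we have $\GV_\Gamma(n)=O(n)$, and the Bott--Virasoro extension of $\Gamma$ is quasi-isometrically trivial.
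\end{theoremx}

Here the extension of $\Gamma$ is given the word metric of $(\{0\}\times S)\cup([-1,1]\times\{\id\})$. For smooth diffeomorphisms we also obtain an explicit cocycle with an explicit bound (Corollary \ref{cor:explicit}). In lower regularity the method gives the following estimates.

\begin{theoremx}\label{thm:B}
Let $\Gamma\subset\Df^r$ be finitely generated. Then $\GV_\Gamma(n)=O(n\sqrt{\log n})$ if $r=2$, and $\GV_\Gamma(n)=O(n^{1/(r-1)})$ if $3/2<r<2$.
\end{theoremx}

Both the exponent in Theorem \ref{thm:B} and the threshold in Theorem \ref{thm:A} are optimal.

\begin{theoremx}\label{thm:C}
\begin{enumerate}
\item Let $3/2<r<2$, and let $\omega(n)$ be any positive function tending to infinity. There is a finitely generated $\Gamma\subset\Df^r$ with $\GV_\Gamma(n)\ge n^{1/(r-1)}/\omega(n)$ for infinitely many $n$.
\item There is a finitely generated $\Gamma\subset\bigcap_{r<2}\Df^r$ on which the Godbillon--Vey class is not weakly bounded.
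\end{enumerate}
\end{theoremx}

One case is left undecided: we do not know whether the class is weakly bounded for $r=2$. The situation is summarized below.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Regularity & Bound on $\GV_\Gamma(n)$ & Optimal exponent & Weakly bounded\\
\hline\hline
$r>2$ & $n$ & $1$ & yes\\
$r=2$ & $n\sqrt{\log n}$ & $1$ & open\\
$3/2<r<2$ & $n^{1/(r-1)}$ & $1/(r-1)$ & no\\
\hline
\end{tabular}
\end{center}

The link between conformal welding and the Virasoro group goes back to Kirillov \cite{Ki87}. Takhtajan and Teo \cite{TT06} proved that the first variation of the universal Liouville action is a Schwarzian derivative, and Alekseev, Shatashvili and Takhtajan \cite{AST24} used welding to produce a new representative of the Bott--Virasoro class. Proposition \ref{prop:variation} is a version of these computations, and we do not claim it as new in substance. The use of the Kraus--Nehari inequality to bound a primitive of the Weil--Petersson form is due to McMullen \cite{Mc00}, and Schlenker \cite{Sc13} integrated the same inequality along paths to bound the renormalized volume. Both work on finite-dimensional Teichmüller spaces, where a bounded Schwarzian is square integrable with a uniform bound. For the circle there is no uniform $L^2$-bound. What we use instead is that a vector field of class $C^r$ with $r>2$ defines an \emph{integrable} Beltrami differential, so that the $L^\infty$-bound suffices. For $r\le2$ we balance an $L^1$-estimate against an $L^2$-estimate.

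\subsection*{Outline of the paper}
Section \ref{sec:prelim} recalls conformal welding and estimates the Beltrami differential of a vector field. In Section \ref{sec:variation} we differentiate a functional $W$ of the welding and obtain the explicit cocycle in the smooth case. Section \ref{sec:L2} controls the $L^2$-norm of the Schwarzian derivative along a path. In Section \ref{sec:area} we prove Theorems \ref{thm:A} and \ref{thm:B} by an approximation argument. The groups of Theorem \ref{thm:C} are constructed in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We identify $\R/2\pi\Z$ with the unit circle through $\theta\mapsto e^{i\theta}$. The symbol $D$ denotes the derivative in $\theta$, and a prime denotes the derivative in the complex variable, taken along the circle if necessary. Non-integer values of $r$ refer to Hölder classes. A subset of $\Df^r$ is \emph{bounded} if, on it, $Df$ is bounded in $C^{r-1}$ and $1/Df$ is bounded. Products and inverses of bounded sets are bounded.

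The form $(p,q)\mapsto\int p\,dq$ extends continuously to $C^\alpha\times C^\alpha$ for $\alpha>1/2$. It is antisymmetric and invariant under orientation-preserving $C^1$-reparametrizations. This gives a meaning to \eqref{eq:gv} for $r>3/2$ and shows that $\gv$ is a cocycle. By interpolation, $\gv$ is continuous for uniform convergence on bounded subsets of $\Df^r$. Since $\gv(f,\id)=\gv(\id,f)=\gv(f,f^{-1})=0$, we have $(0,f)^{-1}=(0,f^{-1})$ in the extension, and so
\begin{equation}\label{eq:inverse}
\gv(f^{-1},fg)=-\gv(f,g)=\gv(fg,g^{-1}).
\end{equation}
Moreover $\Area(f_1,\dots,f_n)=\sum_{j<n}\gv(f_j,f_{j+1}\cdots f_n)=\sum_{j>1}\gv(f_1\cdots f_{j-1},f_j)$. The last expression shows that $\GV_\Gamma(n)=O(n)$ whenever the class is weakly bounded on $\Gamma$.

Let $f\in\Df^\infty$ have lift $\tilde f\colon\R\to\R$. The function
\[
L_f:=\log f'=\log Df+i(\tilde f-\theta)
\]
is defined up to an additive constant, and $L_{fg}=L_f\circ g+L_g$. We put $\gv_\C(f,g):=\oint L_f\circ g\;dL_g$. Then
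\[
\re\gv_\C(f,g)=\gv(f,g)-\int(\tilde f\circ\tilde g-\tilde g)\,d(\tilde g-\theta).
\]
In the last integral, the integrand has oscillation at most $2\pi$, and the measure has total mass zero and total variation at most $4\pi$. Therefore
\begin{equation}\label{eq:realpart}
|\re\gv_\C(f,g)-\gv(f,g)|\le4\pi^2 .
\end{equation}

Let $\D$ be the unit disc and $\D^*$ its exterior in the Riemann sphere. Every $h\in\Df^\infty$ has a unique \emph{conformal welding} \cite{Ki87}. This is a pair of conformal maps $F\colon\D\to\Omega$ and $G\colon\D^*\to\Omega^*$ onto the two sides of a smooth Jordan curve, with $F(0)=0$, $F'(0)=1$, $G(\infty)=\infty$ and
\[
F=G\circ h\quad\text{on } S^1 .
\]
The maps are smooth up to the boundary, with non-vanishing derivative, and they vary smoothly when $h$ does. (Extend $h$ to a diffeomorphism $H$ of the closed disc whose Beltrami coefficient vanishes to infinite order on $S^1$. Solve the Beltrami equation with the coefficient of $H^{-1}$, extended by zero \cite{AB60}. If $w$ is the suitably normalized solution, then $F=w\circ H$ and $G=w$.)

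We write $\Sch$ for the Schwarzian derivative, and set $\check G(z):=G(1/z)$ and
\[
\Phi_h(z):=(1-|z|^2)^2\Sch F(z),\qquad \Psi_h(z):=(1-|z|^2)^2\Sch\check G(\bar z),\qquad z\in\D.
\]
The norms $\|\cdot\|_p$ are taken with respect to the invariant measure $d\lambda=(1-|z|^2)^{-2}dA$ on $\D$. The functions $\Phi_h,\Psi_h$ lie in every $L^p(\lambda)$, $p\ge1$. The Kraus--Nehari inequality \cite{Ne49} states that $(1-|z|^2)^2|\Sch p|\le6$ for every univalent meromorphic function $p$ on $\D$. Thus
\begin{equation}\label{eq:nehari}
\|\Phi_h\|_\infty\le6,\qquad\|\Psi_h\|_\infty\le6\qquad\text{for every }h\in\Df^\infty.
\end{equation}
Up to a common constant factor, the welding of $h^{-1}$ is the pair $z\mapsto1/\overline{G(1/\bar z)}$, $z\mapsto1/\overline{F(1/\bar z)}$. Hence
\begin{equation}\label{eq:symmetry}
\Psi_h=\overline{\Phi_{h^{-1}}} .
\end{equation}

The \emph{velocity} of a smooth path $(h_t)$ in $\Df^\infty$ is the function $v_t\colon S^1\to\C$ defined by $\partial_th_t=v_t\circ h_t$. It has the form $v_t(e^{i\theta})=ie^{i\theta}u_t(\theta)$ with $u_t$ real, and it does not change if the path is translated on the right. To a smooth function $v=\sum_{k\in\Z}v_k\zeta^{k+1}$ on $S^1$ we associate
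\[
V(z):=\sum_{k\ge2}v_kz^{k+1},\qquad m_v(z):=(1-|z|^2)^2\,V'''(z).
\]

\begin{lemma}\label{lem:pairing}
Let $q$ be holomorphic on $\D^*$ and smooth up to $S^1$, with $q=O(\zeta^{-4})$ at infinity. Put $\hat q(z):=z^{-4}q(1/z)$. Then
\[
\oint v\,q\,d\zeta=i\int_\D m_v(z)\,(1-|z|^2)^2\,\hat q(\bar z)\,d\lambda(z).
\]
In particular $\oint v\Sch G\,d\zeta=i\int_\D m_v\Psi_h\,d\lambda$.
\end{lemma}

\begin{proof}
Write $q=\sum_{k\ge2}q_k\zeta^{-k-2}$, so that $\hat q=\sum q_kz^{k-2}$ and the left side equals $2\pi i\sum_{k\geq 2} v_kq_k$. We have $V'''=\sum(k^3-k)v_kz^{k-2}$ and
\[
\int_\D|z|^{2k-4}(1-|z|^2)^2\,dA=\frac{2\pi}{k^3-k},
\]
so the right side has the same value. For $q=\Sch G$ we have $\hat q=\Sch\check G$.
\end{proof}

For $3/2<r<3$ and $0<\delta\le1/2$ we define
\begin{equation}\label{eq:ab}
(a_\delta,b_\delta):=
\begin{cases}
(1,\,0)&\text{if }r>2,\\
(\sqrt{\log(1/\delta)},\ \delta^{1/2})&\text{if }r=2,\\
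(\delta^{r-2},\ \delta^{r-3/2})&\text{if }r<2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:field}
Let $3/2<r<3$ and let $v=ie^{i\theta}u$ be smooth. There is a constant $C$, depending only on $r$, such that $\|m_v\|_2\le C\|u\|_{C^r}$. Moreover, for every $\delta\in(0,1/2]$ we can write $m_v=m^1+m^2$ with
\[
\|m^1\|_1\le C\|u\|_{C^r}\,a_\delta,\qquad\|m^2\|_2\le C\|u\|_{C^r}\,b_\delta .
\]
\end{lemma}

\begin{proof}
We may assume $\|u\|_{C^r}=1$. Fix $z\in\D$ and let $\zeta_0$ be a point of $S^1$ nearest to $z$. By Taylor's formula there is a polynomial $p$ in $\zeta$, of degree at most two, with $|v(\zeta)-p(\zeta)|\le C|\zeta-\zeta_0|^r$ on $S^1$. Since $p'''=0$,
\[
V'''(z)=\frac{3}{\pi i}\oint\frac{v(\zeta)-p(\zeta)}{(\zeta-z)^4}\,d\zeta .
\]
As $|\zeta-\zeta_0|\le2|\zeta-z|$ and $r<3$, we get $|V'''(z)|\le C(1-|z|)^{r-3}$, that is, $|m_v(z)|\le C(1-|z|)^{r-1}$. This function lies in $L^2(\lambda)$ for $r>3/2$, and in $L^1(\lambda)$ for $r>2$. This proves the first assertion, and the second one when $r>2$.

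For $r\le2$, let $m^1$ and $m^2$ be the restrictions of $m_v$ to $\{|z|<1-\delta\}$ and to its complement. Then
\[
\|m^2\|_2^2\le C\int_0^\delta s^{2r-4}\,ds\le C\delta^{2r-3},\qquad\|m^1\|_1\le C\int_\delta^1s^{r-3}\,ds,
\]
which settles the case $r<2$. If $r=2$, we use
\[
\int_\D|V'''|^2(1-|z|^2)\,dA=\pi\sum_{k\ge2}\frac{(k^3-k)^2}{k(k-1)}|v_k|^2\le C\int|D^2u|^2\,d\theta\le C .
\]
By the Cauchy--Schwarz inequality, $\|m^1\|_1=\int_{|z|<1-\delta}|V'''|\,dA\le C\sqrt{\log(1/\delta)}$.
\end{proof}

\section{The variation of the welding functional}\label{sec:variation}

In this section we compare $\gv_\C$ with the coboundary of the functional
\[
W(h):=\oint\log F'\;\,d\bigl((\log G')\circ h\bigr),\qquad h\in\Df^\infty,
\]
where $(F,G)$ is the welding of $h$. The logarithms are holomorphic on $\D$ and on $\D^*$, including the point at infinity. The choice of their branches does not affect $W$, and $W(\id)=0$.

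\begin{proposition}\label{prop:variation}
Let $(h_t)$ be a smooth path in $\Df^\infty$ with velocity $v_t$, and write $L=L_{h_t}$. Then
\[
\frac{d}{dt}W(h_t)=\oint\dot L\,dL-2i\int_\D m_{v_t}\Psi_{h_t}\,d\lambda .
\]
\end{proposition}

\begin{proof}
We omit $t$ from the notation. Put $X=\log F'$, $\beta=\log G'$ and $Y=\beta\circ h$. By the chain rule, $X=Y+L$ on $S^1$ for a suitable choice of branches. Integrating by parts, we find
\begin{align*}
\dot W&=\oint\dot X\,dY-\oint\dot Y\,dX=\oint(\dot Y+\dot L)\,dY-\oint(\dot X-\dot L)\,dX\\
&=\oint\dot Y\,dY+2\oint\dot L\,dY+\oint\dot L\,dL .
\end{align*}
In the last step we used that $\oint\dot X\,dX=0$, because $X$ and $\dot X$ are holomorphic on $\D$.

Now $\dot Y=(\dot\beta+v\beta')\circ h$ and $\dot L=v'\circ h$. In the variable $\zeta=h(z)$, the first two integrals therefore add up to
\[
\oint\bigl(\dot\beta\beta'+v\beta'^2+2v'\beta'\bigr)\,d\zeta .
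\]
The function $\dot\beta\beta'$ is holomorphic on $\D^*$ and is $O(\zeta^{-3})$ at infinity, so its integral vanishes. What remains equals
\[
-2\oint v\bigl(\beta''-\tfrac12\beta'^2\bigr)\,d\zeta=-2\oint v\Sch G\,d\zeta ,
\]
and Lemma \ref{lem:pairing} concludes the proof.
\end{proof}

Given a smooth isotopy $(f_t)_{0\le t\le1}$ from $\id$ to $f$, we set
\[
R(f_\bullet):=\int_0^1\oint\partial_tL_{f_t}\;dL_{f_t}\;dt .
\]

\begin{proposition}\label{prop:step}
Let $v_t$ be the velocity of $(f_t)$. For every $h\in\Df^\infty$,
\[
W(fh)-W(h)=\gv_\C(f,h)+R(f_\bullet)-2i\int_0^1\int_\D m_{v_t}\Psi_{f_th}\,d\lambda\,dt .
\]
\end{proposition}

\begin{proof}
The path $h_t=f_th$ has velocity $v_t$, and $L_{h_t}=L_{f_t}\circ h+L_h$. Hence
\[
\oint\partial_tL_{h_t}\,dL_{h_t}=\oint\partial_tL_{f_t}\,dL_{f_t}+\frac{d}{dt}\gv_\C(f_t,h).
\]
Now integrate Proposition \ref{prop:variation} from $0$ to $1$.
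\end{proof}

Only the last term depends on the Schwarzian, and by \eqref{eq:nehari} it is bounded independently of $h$. This already gives the essential part of Theorem \ref{thm:A} for smooth diffeomorphisms.

\begin{corollary}\label{cor:explicit}
Let $K(f,g):=\gv_\C(f,g)+W(f)+W(g)-W(fg)$. For all $f,g\in\Df^\infty$ and every isotopy from $\id$ to $f$, with velocity $v_t$,
\[
|K(f,g)|\le24\int_0^1\|m_{v_t}\|_1\,dt .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:step} with $h=g$ and with $h=\id$, and subtract. We obtain $K(f,g)=2i\int_0^1\int_\D m_{v_t}(\Psi_{f_tg}-\Psi_{f_t})\,d\lambda\,dt$, and \eqref{eq:nehari} applies.
\end{proof}

\section{A bound on the $L^2$-norm of the Schwarzian}\label{sec:L2}

When $r\le2$, the $C^r$-norm of the velocity no longer controls $\|m_v\|_1$. To estimate the term involving $m^2$ in Lemma \ref{lem:field}, we need to know how fast $\|\Psi_h\|_2$ can grow.

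\begin{definition}
A piecewise smooth path in $\Df^\infty$ with velocity $v_t$ has \emph{size} $(\ell_1,\ell_2)$ if there is a measurable decomposition $m_{v_t}=m^1_t+m^2_t$ with $\int\|m^1_t\|_1\,dt\le\ell_1$ and $\int\|m^2_t\|_2\,dt\le\ell_2$.
\end{definition}

Sizes are invariant under right translation, and they add under concatenation. The next estimate is a classical consequence of the area theorem.

\begin{lemma}\label{lem:area}
Let $p_1,p_2$ be univalent meromorphic functions on $\D$ with disjoint images. For every $y\in\D$,
\[
(1-|y|^2)^2\int_\D\frac{|p_1'(y)|^2\,|p_2'(z)|^2}{|p_1(y)-p_2(z)|^4}\,dA(z)\le\pi .
\]
\end{lemma}

\begin{proof}
The left side does not change if both functions are postcomposed with the same Möbius transformation. It also does not change if $p_1$ is precomposed with an automorphism of $\D$ and $y$ is moved accordingly. So we may assume that $y=0$ and that $p_1$ has a pole with residue $1$ at the origin. The left side is then the Euclidean area of $p_2(\D)$. This set lies in the complement of $p_1(\D)$, whose area is at most $\pi$ by Gronwall's area theorem \cite[Chapter~2]{Du83}.
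\end{proof}

\begin{proposition}\label{prop:L2}
If a path of size $(\ell_1,\ell_2)$ joins $\id$ to $h$, then $\|\Phi_h\|_2\le\sqrt{18\ell_1}+3\ell_2$.
\end{proposition}

\begin{proof}
We first differentiate $\Phi_{h_t}$. Put $P=\dot F\circ F^{-1}$ on $\overline\Omega$ and $Q=\dot G\circ G^{-1}$ on $\overline{\Omega^*}$. These functions are holomorphic in the interior, and $Q$ has at most a simple pole at infinity. Differentiating $F=G\circ h$ in $t$, we get $(P-Q)\circ G=vG'$ on $S^1$. We also have $\partial_t\Sch F=(P'''\circ F)\,F'^2$.

Let $w\in\Omega$. The integral of $Q(\xi)(\xi-w)^{-4}$ over $\partial\Omega$ vanishes, so Cauchy's formula gives
\[
P'''(w)=\frac3{\pi i}\oint_{\partial\Omega}\frac{P(\xi)-Q(\xi)}{(\xi-w)^4}\,d\xi=\frac3{\pi i}\oint v\,\frac{G'^2}{(G-w)^4}\,d\zeta .
\]
We apply Lemma \ref{lem:pairing} to $q=G'^2(G-w)^{-4}$, for which $\hat q=\check G'^2(\check G-w)^{-4}$. The result is
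\[
\partial_t\Phi_{h_t}(y)=\frac3\pi\int_\D\kappa_t(y,z)\,m_{v_t}(z)\,d\lambda(z),
\]
where
\[
\kappa_t(y,z)=(1-|y|^2)^2(1-|z|^2)^2\,\frac{F'(y)^2\,\check G'(\bar z)^2}{(F(y)-\check G(\bar z))^4}.
\]
By Lemma \ref{lem:area}, the $\lambda$-integral of $|\kappa_t|$ in either variable is at most $\pi$. By Schur's test, the operator with kernel $\frac3\pi\kappa_t$ has norm at most $3$ on both $L^1(\lambda)$ and $L^2(\lambda)$.

Since $\Phi_\id=0$, integration in $t$ gives $\Phi_h=\varphi_1+\varphi_2$ with $\|\varphi_1\|_1\le3\ell_1$ and $\|\varphi_2\|_2\le3\ell_2$. Using \eqref{eq:nehari},
\[
\|\Phi_h\|_2^2\le\|\Phi_h\|_\infty\|\varphi_1\|_1+\|\Phi_h\|_2\|\varphi_2\|_2\le18\ell_1+3\ell_2\|\Phi_h\|_2 .
\]
The statement follows.
\end{proof}

The \emph{straight isotopy} of $f\in\Df^\infty$ is defined by $\tilde f_t=(1-t)\,\id+t\tilde f$, where the lift is chosen with $\tilde f(0)\in(-\pi,\pi]$. Its velocity corresponds to $u_t=(\tilde f-\id)\circ\tilde f_t^{-1}$. We write $R(f)$ for the value of $R$ on this isotopy.

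\begin{corollary}\label{cor:words}
Let $3/2<r<3$ and let $\mathcal B\subset\Df^r$ be bounded. There is a constant $C=C(r,\mathcal B)$ such that, for every $\delta\in(0,1/2]$:
\begin{enumerate}
\item for every smooth $f\in\mathcal B$, the straight isotopy has size $(Ca_\delta,Cb_\delta)$, and $|R(f)|\le C$;
\item if $h$ is a product of at most $n$ smooth elements of $\mathcal B$, then $\|\Psi_h\|_2\le C(\sqrt{na_\delta}+nb_\delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $f\in\mathcal B$, the maps $f_t$ stay in a bounded set, and so $u_t$ is bounded in $C^r$. The bound on the size now follows from Lemma \ref{lem:field}. The functions $L_{f_t}$ and $\partial_tL_{f_t}$ are bounded in $C^{r-1}$, with $r-1>1/2$, which bounds $R(f)$.

For (2), note that $h^{-1}$ is a product of at most $n$ elements of the bounded set $\mathcal B^{-1}$. Concatenating right translates of their straight isotopies, we join $\id$ to $h^{-1}$ by a path of size $(Cna_\delta,Cnb_\delta)$. We conclude by Proposition \ref{prop:L2} and \eqref{eq:symmetry}.
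\end{proof}

\section{Godbillon--Vey area and word length}\label{sec:area}

We now return to diffeomorphisms of finite regularity. Theorems \ref{thm:A} and \ref{thm:B} follow from the next statement, whose proof we postpone.

\begin{proposition}\label{prop:relations}
Let $3/2<r<3$, and let $f_1,\dots,f_n\in\Df^r$ satisfy $f_1\cdots f_n=\id$.
\begin{enumerate}
\item If $r>2$, then $|\Area(f_1,\dots,f_n)|\le\sum_jM_0(f_j)$, for a function $M_0\colon\Df^r\to[0,\infty)$ that depends only on $r$.
\item If all the $f_j$ lie in a bounded set $\mathcal B$, then for every $\delta\in(0,1/2]$
\[
|\Area(f_1,\dots,f_n)|\le C(r,\mathcal B)\,\bigl(na_\delta+n^2b_\delta^2\bigr).
\]
\end{enumerate}
\end{proposition}

\subsection{The proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The statement passes to subgroups, so we may assume $2<r<3$. After enlarging $M_0$, we may also assume $M_0(f)=M_0(f^{-1})$. Define
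\[
\eta(g):=\inf\Bigl\{\Area(f_1,\dots,f_n)+\sum_jM_0(f_j)\;:\;n\ge1,\ f_1\cdots f_n=g\Bigr\}.
\]
The word of length one gives $\eta(g)\le M_0(g)$. If $f_1\cdots f_n=g$, then the relation $(g^{-1},f_1,\dots,f_n)$ has the same area as $(f_1,\dots,f_n)$, so Proposition \ref{prop:relations}(1) gives $\eta(g)\ge-M_0(g)$. Thus $|\eta|\le M_0$.

Adding the letter $f$ to the left of a word for $g$, we see that
\[
\eta(fg)\le\eta(g)+\gv(f,g)+M_0(f).
\]
Applying this to the pair $(f^{-1},fg)$ and using \eqref{eq:inverse}, we obtain
\[
|\gv(f,g)+\eta(g)-\eta(fg)|\le M_0(f).
\]
Adding letters on the right gives, in the same way, $|\gv(f,g)+\eta(f)-\eta(fg)|\le M_0(g)$. Therefore the cocycle
\[
c(f,g):=\gv(f,g)+\eta(f)+\eta(g)-\eta(fg)
\]
satisfies the required inequality with $M=2M_0$.

Let $\Gamma$ be finitely generated. The bound $\GV_\Gamma(n)=O(n)$ is immediate from Proposition \ref{prop:relations}(1). In the coordinates $(x-\eta(g),g)$, right multiplication by a generator $(0,s)$ replaces $g$ by $gs$, and changes the first coordinate by at most $M_0(s)$. The center acts by translations of the first coordinate. Hence these coordinates define a quasi-isometry onto $\R\times\Gamma$ that commutes with the projections to $\Gamma$.
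\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We apply Proposition \ref{prop:relations}(2) with $\mathcal B$ the generating set, and with $n\ge2$. If $r=2$, we take $\delta=1/n$ and obtain $na_\delta=n\sqrt{\log n}$ and $n^2b_\delta^2=n$. If $r<2$, we take $\delta=n^{-1/(r-1)}$, and then $na_\delta=n^2b_\delta^2=n^{1/(r-1)}$.
\end{proof}

\subsection{Smooth approximation}

To prove Proposition \ref{prop:relations} we replace the $f_j$ by smooth diffeomorphisms. This destroys the relation, and the following lemma controls the error.

\begin{lemma}\label{lem:closing}
Let $3/2<s<2$. If $e_k\in\Df^\infty$ tends to $\id$ in $C^s$, then $W(e_k)\to0$.
\end{lemma}

\begin{proof}
Let $e_{k,t}$ be the straight isotopy of $e_k$, with velocity $v_{k,t}$. By Proposition \ref{prop:step} with $h=\id$,
\[
|W(e_k)|\le|R(e_k)|+2\int_0^1\|m_{v_{k,t}}\|_2\,\|\Psi_{e_{k,t}}\|_2\,dt .
\]
The functions $L_{e_{k,t}}$ and $\partial_tL_{e_{k,t}}$ tend to zero in $C^{s-1}$, uniformly in $t$, so $R(e_k)\to0$. The velocities tend to zero in $C^s$, so $\|m_{v_{k,t}}\|_2\to0$ uniformly in $t$, by Lemma \ref{lem:field}. Finally the $e_{k,t}$ form a bounded subset of $\Df^s$, so $\|\Psi_{e_{k,t}}\|_2$ is bounded by Corollary \ref{cor:words}(2), with $n=1$ and $\delta=1/2$.
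\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
Suppose first that the $f_j$ are smooth, with arbitrary product $e=f_1\cdots f_n$. Let $f_{j,t}$ be the straight isotopy of $f_j$ and $v_{j,t}$ its velocity, and put $h_{j,t}=f_{j,t}f_{j+1}\cdots f_n$. We apply Proposition \ref{prop:step} to each pair $(f_j,f_{j+1}\cdots f_n)$, sum over $j$ and take real parts. By \eqref{eq:realpart},
\begin{equation}\label{eq:telescope}
|\Area(f_1,\dots,f_n)-\re W(e)|\le\sum_{j=1}^n\Bigl(4\pi^2+|R(f_j)|+2\int_0^1\!\!\int_\D|m_{v_{j,t}}\Psi_{h_{j,t}}|\,d\lambda\,dt\Bigr).
\end{equation}

If $r>2$, then by \eqref{eq:nehari} the $j$-th summand is at most
\[
M_1(f_j):=4\pi^2+|R(f_j)|+12\int_0^1\|m_{v_{j,t}}\|_1\,dt .
\]
By Corollary \ref{cor:words}(1), $M_1$ is bounded on the smooth elements of any bounded subset of $\Df^r$.

For general $r$, suppose that the $f_j$ lie in a bounded set. Then the $f_{j,t}$ lie in a bounded set too, and Corollary \ref{cor:words}(2) gives $\|\Psi_{h_{j,t}}\|_2\le C(\sqrt{na_\delta}+nb_\delta)$. We split $m_{v_{j,t}}$ as in Corollary \ref{cor:words}(1). We estimate the first part by \eqref{eq:nehari} and the second by the Cauchy--Schwarz inequality. Since $a_\delta\ge1/2$, the right side of \eqref{eq:telescope} is at most
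\begin{equation}\label{eq:total}
Cn\bigl(1+a_\delta+b_\delta(\sqrt{na_\delta}+nb_\delta)\bigr)\le C'(na_\delta+n^2b_\delta^2).
\end{equation}

Now let $f_j\in\Df^r$ with $f_1\cdots f_n=\id$. For $f\in\Df^r$, let $f^\varepsilon$ be obtained by convolving $\tilde f$ with a fixed smooth approximate identity. Convolution increases neither $\|Df\|_{C^{r-1}}$ nor $\sup 1/Df$, and $f^\varepsilon\to f$ uniformly as $\varepsilon\to0$. Hence
\[
\Area(f_1^\varepsilon,\dots,f_n^\varepsilon)\longrightarrow\Area(f_1,\dots,f_n).
\]
For fixed $n$, the products $e^\varepsilon=f_1^\varepsilon\cdots f_n^\varepsilon$ are bounded in $\Df^r$ and tend to $\id$ uniformly. By interpolation they tend to $\id$ in $C^s$ for every $s<r$, so $W(e^\varepsilon)\to0$ by Lemma \ref{lem:closing}. We let $\varepsilon\to0$ in \eqref{eq:telescope}. This proves (1), with $M_0(f):=\sup_\varepsilon M_1(f^\varepsilon)$, and it proves (2) in view of \eqref{eq:total}.
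\end{proof}

\section{Examples of low regularity}\label{sec:examples}

This section is devoted to Theorem \ref{thm:C}. Formula \eqref{eq:gv} also defines a cocycle on the group $\Diff_c^\infty(\R)$ of compactly supported diffeomorphisms of the line, and this cocycle is invariant under conjugation by increasing affine maps. We use two classical facts.

\begin{theorem}[\cite{Th72,Ma73,Th74,Ep70}; see also \cite{Gh89}]\label{thm:classical}
The group $\Diff_c^\infty(\R)$ is simple, and the class of $\gv$ does not vanish on $H_2(\Diff_c^\infty(\R);\Z)$.
\end{theorem}

By Hopf's formula, there are elements $p_1,q_1,\dots,p_g,q_g$ of $\Diff_c^\infty(\R)$ such that $\prod_j[p_j,q_j]=\id$ is a relation of area $\gamma\ne0$. The area of a product of commutators can be computed with arbitrary lifts of its entries to the central extension. In particular, it does not change if the entries are written out as words in other elements.

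The time-one maps of compactly supported vector fields generate a non-trivial normal subgroup, hence the whole group. So there are smooth flows $\phi_1^t,\dots,\phi_d^t$ and words $P_j,Q_j$ in $d$ letters such that
\[
p_j=P_j(\phi_1^1,\dots,\phi_d^1),\qquad q_j=Q_j(\phi_1^1,\dots,\phi_d^1).
\]
After an affine change of variable, all these flows are compactly supported in $(0,1)$.

The idea is to place many small copies of this relation side by side, and to use roots of the flows as generators. We isolate one scale at a time by a commutator trick that is standard in the study of distortion elements (compare \cite{CF06}).

We work in the arc $[0,2]\subset\R/2\pi\Z$. Fix a compact interval $I\subset(1,2)$ and smooth diffeomorphisms $\sigma,\sigma'$, supported in $(1,2)$, such that $I$, $\sigma I$ and $\sigma'I$ are pairwise disjoint. Fix also $\tau\in\Df^\infty$ with $\tau(x)=x/2$ on $[0,2]$. For $k\ge1$ put
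\[
I_k=\tau^kI,\qquad\sigma_k=\tau^k\sigma\tau^{-k},\qquad\sigma_k'=\tau^k\sigma'\tau^{-k}.
\]
Let $N_k\ge k$ and $\mu_k\ge1$ be integers. We divide $I_k$ into $\mu_k$ equal \emph{cells}, of length $\varepsilon_k=2^{-k}|I|/\mu_k$. For $1\le i\le d$, let $x_i$ be the homeomorphism that acts on each cell of each $I_k$ as the affine copy of $\phi_i^{1/N_k}|_{[0,1]}$, and is the identity elsewhere. Let $\Gamma$ be the group generated by $x_1,\dots,x_d,\sigma,\sigma',\tau$ and their inverses.

\begin{lemma}\label{lem:regularity}
Let $0<\alpha<1$. If $\inf_kN_k\varepsilon_k^\alpha>0$, then $\Gamma\subset\Df^{1+\alpha}$.
\end{lemma}

\begin{proof}
On a cell of $I_k$ we have $|Dx_i-1|\le C/N_k$ and $|D^2x_i|\le C/(N_k\varepsilon_k)$. Since $N_k\to\infty$, the map $x_i$ is a $C^1$-diffeomorphism. The $\alpha$-Hölder seminorm of $Dx_i$ on such a cell is at most $C/(N_k\varepsilon_k^\alpha)$. As $Dx_i=1$ at the endpoints of the cells and outside them, the global seminorm is at most twice the supremum of these quantities.
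\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\Gamma\subset\Df^r$ for some $r>3/2$. There is an integer $C_0\ge1$ such that $\GV_\Gamma(C_0N_k)\ge|\gamma|\,\mu_k$ for all $k$.
\end{lemma}

\begin{proof}
Fix $k$ and consider the elements
\[
\hat p_j=\bigl[P_j(x_1^{N_k},\dots,x_d^{N_k}),\,\sigma_k\bigr],\qquad
\hat q_j=\bigl[Q_j(x_1^{N_k},\dots,x_d^{N_k}),\,\sigma_k'\bigr],
\]
where $[f,g]=fgf^{-1}g^{-1}$. They have word length $O(N_k+k)=O(N_k)$.

The parts of the $x_i$ supported in the intervals $I_l$ with $l\ne k$ commute with $\sigma_k$ and $\sigma_k'$, so they cancel. It follows that $\hat p_j$ is supported in $I_k\cup\sigma_kI_k$, preserves both intervals, and acts on every cell of $I_k$ as an affine copy of $p_j$. Likewise $\hat q_j$ is supported in $I_k\cup\sigma_k'I_k$, preserves both intervals, and acts on every cell of $I_k$ as an affine copy of $q_j$. On $\sigma_kI_k$ all the $\hat q_j$ are trivial, and on $\sigma_k'I_k$ all the $\hat p_j$ are trivial. Therefore $\prod_j[\hat p_j,\hat q_j]=\id$.

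The cocycle $\gv$ is additive over invariant intervals with disjoint interiors, and hence so is the area of this relation. Each of the $\mu_k$ cells contributes $\gamma$. The intervals $\sigma_kI_k$ and $\sigma_k'I_k$ contribute zero, because there every commutator has a trivial entry. We have found a relation of length $O(N_k)$ and area $\gamma\mu_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For (1), put $\alpha=r-1$. Choose $N_k\ge2^k$ so large that $\omega(n)\ge4^k$ for all $n\ge N_k$, and let $\mu_k=\lfloor2^{-k}N_k^{1/\alpha}\rfloor$, which is at least $1$. Then $\varepsilon_k\ge|I|\,N_k^{-1/\alpha}$, so $\Gamma\subset\Df^r$ by Lemma \ref{lem:regularity}. For $n_k=C_0N_k$ and $k$ large, Lemma \ref{lem:lower} gives
\[
\GV_\Gamma(n_k)\ge|\gamma|\,2^{-k-1}(n_k/C_0)^{1/\alpha}\ge n_k^{1/\alpha}/\omega(n_k).
\]

For (2), take $N_k=2^{k^2}$ and $\mu_k=kN_k$. For every $\alpha<1$,
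\[
N_k\varepsilon_k^\alpha=|I|^\alpha\,(k2^k)^{-\alpha}\,N_k^{1-\alpha}\longrightarrow\infty,
\]
so $\Gamma\subset\Df^r$ for all $r<2$. By Lemma \ref{lem:lower}, $\GV_\Gamma(C_0N_k)\ge|\gamma|kN_k$. Thus $\GV_\Gamma(n)$ is not $O(n)$, and the class is not weakly bounded on $\Gamma$.
\end{proof}

\begin{remark}\label{rmk:unbounded}
Theorem \ref{thm:A} cannot be improved to boundedness, even on finitely generated groups of smooth diffeomorphisms. Consider the group generated by $\tau$ and by affine copies of the $p_j,q_j$ supported in $I$. For every $m$, it contains the products of copies of these elements supported in $I_1,\dots,I_m$. They satisfy a relation with $g$ commutators and area $m\gamma$. A bounded class takes bounded values on surfaces of a fixed genus, so the Godbillon--Vey class of this group is unbounded. By Theorem \ref{thm:A}, it is weakly bounded.
\end{remark}

\end{document}
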